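\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\loc{{\rm loc}}
\def\dv{{\rm div}}
\def\ve{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\title{Convergence to equilibrium for nonlinear Fokker--Planck flows with degenerate diffusion and arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
It is proved that every orbit of an $L^1$ flow associated with the equation
$$u_t-\Delta\beta(u)+\dv(E(x)b(u)u)=0,\quad t>0,\ x\in\R^d,$$
converges in $L^1_\loc$ to a single stationary solution. Here $\beta$ is any strictly increasing $C^1$ function with a suitable power growth at infinity, $b$ is bounded and locally Lipschitz, and $E$ is any locally bounded vector field. No potential, confinement or nondegeneracy is assumed, and the initial datum is an arbitrary integrable function. For $E=-\nabla\Phi$ with $\Phi\ge0$, $b\ge b_0>0$ and nonnegative data, the convergence holds in $L^1$ whenever the equilibrium profiles are integrable. For nondegenerate diffusion this condition is also necessary. Rates are obtained for both nondegenerate and porous medium diffusion, without convexity of $\Phi$. In particular, the balance, moment and entropy conditions in the convergence theorem of Barbu and R\"ockner are removed.
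\end{abstract}

\section{Introduction}

This paper concerns the large time behaviour of the nonlinear Fokker--Planck equation (NFPE)
\begin{equation}\label{NFPE}
u_t-\Delta\beta(u)+\dv(Eb(u)u)=0\ \mbox{ in }(0,\infty)\times\R^d,\qquad u(0)=u_0,
\end{equation}
where $d\ge1$ and $u_0\in L^1(\R^d)$. The standing hypotheses are the following.
\begin{itemize}
\item[(i)] $\beta\in C(\R)$ is nondecreasing, $\beta(0)=0$, and $\beta$ is $C^1$ with $\beta'>0$ on a dense open set $N\subset\R$.
\item[(ii)] There are $r_0,\gamma,\gamma_1>0$ and $m>1-\frac1d$ such that, for $|r|\ge r_0$, we have $r\in N$ and $\gamma|r|^{m-1}\le\beta'(r)\le\gamma_1|r|^{m-1}$.
\item[(iii)] $b$ is bounded and locally Lipschitz, and $E\in L^\infty_\loc(\R^d;\R^d)$.
\end{itemize}
If $\beta\in C^1(\R)$ and $\beta(0)=0$, then (i) says exactly that $\beta$ is strictly increasing. The diffusion may thus degenerate at infinitely many values of $u$. In Sections \ref{s6} and \ref{s7} we also assume
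\begin{itemize}
\item[(iv)] $E=-\nabla\Phi$, where $\Phi\ge0$ is locally Lipschitz;
\item[(v)] $\beta\in C^1(\R)$, $m\ge1$, and $b\ge b_0>0$ on $[0,\infty)$.
\end{itemize}
For probability densities, \eqref{NFPE} governs the time marginals of the McKean--Vlasov equation
$$dX=E(X)b(u(t,X))\,dt+\Big(\frac{2\beta(u(t,X))}{u(t,X)}\Big)^{1/2}dW,$$
and convergence in $L^1$ is convergence of these marginals in total variation.

Our starting point is Theorem 6.1 of Barbu and R\"ockner \cite{BR}. It asserts $L^1$ convergence to equilibrium for $u_0\ge0$ with $\Phi u_0,\,u_0\log u_0\in L^1$. It is assumed there that $\gamma\le\beta'\le\gamma_1$ on $\R$, that $b\ge b_0$, that $E=-\nabla\Phi$ is bounded, and that $\Phi\in W^{2,1}_\loc$ tends to infinity and has an integrable negative power. In addition, the balance condition
\begin{equation}\label{bal}
\gamma_1\Delta\Phi-b_0|\nabla\Phi|^2\le0\quad\mbox{a.e.}
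\end{equation}
is imposed. The authors note that \eqref{bal} excludes the Ornstein--Uhlenbeck process. They ask for a result, with rates, which covers their equation together with the linear one and the porous medium equation of \cite{CT}. Removing \eqref{bal} turns out to be essential: as stated, it is incompatible with $\Phi\to\infty$ (see the Appendix). For degenerate $\beta$, the later papers \cite{BR2,BR3} obtain compact $\omega$-limit sets and mean ergodicity, but not convergence. They again use a potential and a balance condition.

Much is known for gradient drifts. The entropy method gives exponential rates for uniformly convex potentials \cite{CT,Otto,CJMTU}. Stabilization of degenerate equations by $L^1$ contraction goes back to \cite{OR,BH}. Fern\'andez-Jim\'enez \cite{FJ} proves $L^1$ convergence on $\R^d$ for saturating mobilities and coercive potentials. Liu and Wang \cite{LW} derive exponential decay from a Poincar\'e inequality, for smooth nondegenerate coefficients and data lying between two equilibria. Huang, R\"ockner and Wang \cite{HRW} obtain rates from Poincar\'e and weak Poincar\'e type inequalities for a class of equations with prescribed equilibrium $e^{-V}$, which contains \eqref{NFPE} when $b=\beta'$. Without a gradient structure, the closest results we know are the convergence theorems for order-preserving systems with a conserved mass \cite{M,OHM}. These rest on compactness of orbits and on a strict form of the comparison principle. Neither is available under (i)--(iii).

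Our main result is Theorem \ref{main}: \emph{under {\rm(i)--(iii)} alone, every orbit converges in $L^1_\loc$ to a stationary solution.} The convergence holds in $L^1$ exactly when no mass escapes to infinity. Strict monotonicity of $\beta$ is the natural limit here, since a flat piece of $\beta$ allows time-periodic solutions (see the Appendix). Under (iv) and (v), Theorem \ref{grad} gives a condition excluding loss of mass, which is necessary and sufficient if $\beta'(0)>0$. Theorem \ref{rate} gives rates for the three classes of equations mentioned in \cite{BR}. For non-gradient drifts we give only a sufficient condition excluding loss of mass (Corollary \ref{lyap}), and no rates.

The proof of Theorem \ref{main} uses no entropy. As in \cite{DS,OR,OHM}, we exploit the fact that the contraction ceases to be strict in the limit $t\to\infty$. The new step is to deduce from this that a limiting solution is monotone in time at almost every point of space. This requires parabolicity only near one level of the solution and along one line $x={\rm const}$.

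Sections \ref{s2} and \ref{s3} construct the flow and prove local bounds. Theorem \ref{main} is stated in Section \ref{s4} and proved in Section \ref{s5}. Sections \ref{s6} and \ref{s7} treat gradient drifts.

\medskip\noindent{\bf Notation.} We write $L^p=L^p(\R^d)$, with norm $|\cdot|_p$, and $f(r)=b(r)r$. The flux of a solution is $J=\nabla\beta(u)-Ef(u)$. We set $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$ and $Q_r=Q_r(0,0)$. The symbols $\vee,\wedge$ denote maximum and minimum. The relation $A\asymp B$ means that $A=kB$ with $k$ between two positive constants.

\section{Existence of the flow for NFPE \eqref{NFPE}}\label{s2}

Let $I$ be an open interval and $\mathcal O\subset\R^d$ an open set. A \emph{weak solution} on $I\times\mathcal O$ is a function
$$u\in L^\infty_\loc(I\times\mathcal O)\cap C(I;L^1_\loc(\mathcal O)),\qquad\beta(u)\in L^2_\loc(I;H^1_\loc(\mathcal O)),$$
such that $u_t=\dv J$ in the sense of distributions. By a \emph{flow} for \eqref{NFPE} we mean a strongly continuous semigroup $S(t)$ on $L^1$ such that
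\begin{equation}\label{T}
S(t)0=0,\qquad|(S(t)u_0-S(t)v_0)^+|_1\le|(u_0-v_0)^+|_1\quad(u_0,v_0\in L^1),
\end{equation}
and such that $S(\cdot)u_0$ is a weak solution on $(0,\infty)\times\R^d$ for a dense set of data $u_0$. By \eqref{T}, each $S(t)$ is an order-preserving contraction. We do not claim that the flow is unique in this generality. Our results hold for every flow.

\begin{proposition}\label{exist}
Under {\rm(i)--(iii)} a flow exists. Under the hypotheses of {\rm\cite[Proposition 2.2]{BR}}, the semigroup of mild solutions constructed there is a flow.
\end{proposition}

\begin{proposition}\label{bound}
Assume {\rm(i)--(iii)} and let $S$ be a flow. For every $u_0\in L^1$, the orbit $u=S(\cdot)u_0$ is a weak solution on $(0,\infty)\times\R^d$. If $|u_0|_1\le M$, then
\begin{equation}\label{sup}
|u|\le C(\tau,R,M)\quad\mbox{on }[\tau,\infty)\times B_R,\qquad\tau,R>0.
\end{equation}
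Every sequence $t_n\to\infty$ has a subsequence along which $u(t_n+\cdot)$ converges in $C(\R;L^1_\loc)$ to a weak solution on $\R\times\R^d$.
\end{proposition}

\section{Proof of Propositions \ref{exist} and \ref{bound}}\label{s3}

We use the following chain rule (cf.\ \cite[Lemma 1.5]{AL}). Let $u$ be a weak solution. Let $\Psi(x,r)$ and $\psi=\partial_r\Psi$ be continuous, with $\psi$ nondecreasing in $r$ and $\psi(x,u)\in L^2_\loc(I;H^1_\loc)$. Then, for smooth $\zeta\ge0$ with compact support in $x$,
\begin{equation}\label{chain}
\Big[\int\Psi(x,u)\zeta\,dx\Big]_s^t=\int_s^t\!\!\int\big(\Psi(x,u)\zeta_t-J\cdot\nabla(\psi(x,u)\zeta)\big).
\end{equation}
This follows by inserting $r=u(t)$, $r'=u(t+\tau)$ in
$$\psi(x,r)(r'-r)\le\Psi(x,r')-\Psi(x,r)\le\psi(x,r')(r'-r),$$
dividing by $\tau$, and using $u_t=\dv J\in L^2_\loc(I;H^{-1}_\loc)$.

The first lemma is De Giorgi's iteration, confined to an interval of levels.

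\begin{lemma}\label{DG}
Let $u$ be a weak solution on $Q_1$, $k\in\R$ and $\delta,\Lambda>0$. Suppose that $\beta$ is $C^1$ with $\beta'\ge1/\Lambda$ on $[k,k+\delta]$, and that
$$(u-k)+(\beta(u)-\beta(k))+|Ef(u)|\le\Lambda\quad\mbox{on }\{u>k\}.$$
There is $\ve=\ve(d,\Lambda,\delta)>0$ such that $|\{u>k\}\cap Q_1|\le\ve$ implies $u\le k+\delta$ on $Q_{1/2}$.
\end{lemma}

\pf Set $k_n=k+\delta(1-2^{-n})$, $r_n=\frac12+2^{-n-1}$ and $Y_n=|\{u>k_n\}\cap Q_{r_n}|$. Let $\zeta_n$ be a cutoff supported in $Q_{r_n}$ and equal to $1$ on $Q_{r_{n+1}}$, with $|\nabla\zeta_n|^2+|\partial_t\zeta_n|\le C4^n$. Take $\psi_n(r)=(\beta(r)-\beta(k_n))^+$, $\Psi_n(r)=\int_{k_n}^r\psi_n$ and $\zeta=\zeta_n^2$ in \eqref{chain}. Young's inequality gives
\begin{equation}\label{cacc}
\sup_t\int\Psi_n(u)\zeta_n^2+\iint|\nabla\psi_n(u)|^2\zeta_n^2\le C4^nY_n.
\end{equation}
The function $y_n=(u-k_n)^+\wedge(k_{n+1}-k_n)$ satisfies $y_n^2\le2\Lambda\Psi_n(u)$ and $|\nabla y_n|\le\Lambda|\nabla\psi_n(u)|$. By the parabolic Sobolev inequality, the squared norm of $y_n\zeta_n$ in $L^{2(d+2)/d}(Q_1)$ is at most $C4^nY_n$. Since $y_n=\delta2^{-n-1}$ on $\{u>k_{n+1}\}$, we get
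$$Y_{n+1}\le(C16^nY_n)^{1+2/d}.$$
Hence $Y_n\to0$ if $Y_0$ is small enough. \qed

\begin{lemma}\label{Linf}
Assume {\rm(i)--(iii)}. Let $u$ be a weak solution on $(0,\infty)\times B_{R+2}$ with $\int_{B_{R+2}}|u(t)|\le M$ for all $t$. Then $|u|\le C$ on $[\tau,\infty)\times B_R$. The constant depends only on $d,\tau,R,M$, the constants in {\rm(ii)}, $|b|_\infty$ and $\sup_{B_{R+2}}|E|$. If $u$ is a classical solution up to $t=0$, we may take $\tau=0$, and $C$ then depends also on $|u(0)|_\infty$.
\end{lemma}

\pf Fix $\kappa$ with $(1-m)^+<\kappa<1/d$. For large $H$, put $\rho_H=H^{-\kappa}$ and $\sigma_H=H^{1-m-2\kappa}$. Both exponents are negative. Suppose that $u\le2H$ on a cylinder $(t_0-\sigma_H,t_0+\sigma_H)\times B_{\rho_H}(x_0)$ contained in the domain. The function
$$\tilde u(t,x)=H^{-1}u(t_0+\sigma_Ht,x_0+\rho_Hx)$$
solves an equation of the same form on $Q_1$, with diffusion $H^{-m}\beta(Hr)$. On $\{\tilde u>\frac12\}$ its drift term is bounded by $C\rho_HH^{1-m}\le C$. Moreover, $|\{\tilde u>\frac12\}\cap Q_1|\le4MH^{\kappa d-1}$. By (ii), Lemma \ref{DG} applies with $k=\delta=\frac12$ and $\Lambda$ independent of $H$. Thus, if $H$ is large enough, $u\le H$ near $(t_0,x_0)$.

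Let $H_j=2^jH$, with $H$ so large that also $\sum_j\rho_{H_j}\le1$ and $\sum_j\sigma_{H_j}\le\tau/2$. Put $D_0=[\tau,T]\times B_R$. Let $D_{j+1}$ be $D_j$ enlarged by $\sigma_{H_j}$ in time and by $\rho_{H_j}$ in space. We have shown that $u\le H_{j+1}$ on $D_{j+1}$ implies $u\le H_j$ on $D_j$. As $u$ is bounded on $\bigcup_jD_j$, downward induction gives $u\le H$ on $D_0$, for any $T$. The same argument applies to $-u$.

For the last assertion, extend $u$ by zero to $t<0$. Only the inequalities \eqref{cacc} at levels above $H/2$ were used. They remain valid for the extension if $H\ge2|u(0)|_\infty$. \qed

\begin{lemma}\label{comp}
Let $u_n$ be weak solutions on $I\times\mathcal O$ for coefficients $\beta_n,b_n,E_n$, with $\beta_n$ nondecreasing. Suppose that $\beta_n\to\beta$ and $b_n\to b$ locally uniformly, and that $E_n\to E$ a.e.\ and locally boundedly. If the $u_n$ are locally uniformly bounded and equicontinuous from $I$ to $L^1_\loc$, then a subsequence converges in $C(I;L^1_\loc)$ to a weak solution for $\beta,b,E$.
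\end{lemma}

\pf Let $G_n(r)=\int_0^r\beta_n$. For $\zeta\in C_0^\infty(\mathcal O)$ and $s<t$ in a compact subset of $I$, \eqref{chain} gives
\begin{equation}\label{en}
\Big[\int G_n(u_n)\zeta^2\Big]_s^t+\frac12\int_s^t\!\!\int|\nabla\beta_n(u_n)|^2\zeta^2\le C(t-s).
\end{equation}
So $\beta_n(u_n)$ is locally bounded in $L^2(H^1)$, and $\partial_tu_n$ in $L^2(H^{-1})$. Along a subsequence, $u_n\to u$ locally, weakly in $L^2$ and strongly in $L^2(H^{-1})$. It follows that
$$\iint(u_n-u)(\beta(u_n)-\beta(u))\varphi\to0,\qquad\varphi\in C_0^\infty(I\times\mathcal O).$$
Since $\beta$ is strictly increasing, $u_n\to u$ locally in measure. Boundedness and equicontinuity give convergence in $C(I;L^1_\loc)$, and we may pass to the limit in the equation. \qed

\noindent{\bf Proof of Proposition \ref{bound}.} We have $|u(t)|_1\le|u_0|_1$, so Lemma \ref{Linf} gives \eqref{sup} for a dense set of data. Contractivity and Lemma \ref{comp} extend \eqref{sup} and the equation to all data. The translates of $u$ are equicontinuous, because $|u(t+s)-u(t)|_1\le|u(s)-u_0|_1$. Lemma \ref{comp} then gives the last assertion. \qed

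\noindent{\bf Proof of Proposition \ref{exist}.} Choose smooth $\beta_n,b_n,E_n$ converging as in Lemma \ref{comp}, with $\beta_n(0)=0$ and $\beta_n'>0$, so that (ii) and the bound on $b_n$ hold uniformly. For instance, mollify, and add $n^{-1}\arctan r$ and a constant to the mollified $\beta$.

For $R\in\mathbb N$ and $u_0\in C_0^\infty(B_R)$, the corresponding problem on $B_R$ with zero boundary values has a global classical solution $S_{R,n}(t)u_0$; see \cite[Chapter V, \S6]{LSU}. We extend it by zero outside $B_R$. The difference of two solutions satisfies a linear equation $p_t=\Delta(ap)-\dv(cp)$ with $a>0$. Hence \eqref{T} holds, and $S_{R,n}$ extends to $L^1(B_R)$, and to $L^1$ by restriction of the data. Comparison also gives, for $|u_0|\le\varphi\in C_0^\infty(B_R)$,
\begin{equation}\label{dom}
S_{R',n}(t)(-\varphi)\le S_{R,n}(t)u_0\le S_{R',n}(t)\varphi,\qquad R'\ge R.
\end{equation}

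Fix $u_0\in C_0^\infty(B_{R_0})$. By \eqref{dom} and Lemma \ref{Linf}, $S_{R,n}(t)u_0$ is bounded on each ball, uniformly in $t\ge0$, $n$ and $R\ge R_0$. We claim that $S_{R,n}(s)u_0\to u_0$ in $L^1$ as $s\to0$, uniformly in $n$ and $R\ge R_0$. Let $y_j=S_{R_j,n_j}(s_j)u_0$ with $s_j\to0$. We may assume that $n_j$ is constant or tends to infinity, so that $G_{n_j}$ tends locally uniformly to a strictly convex function $G$. By the equation, $y_j\to u_0$ weakly in $L^2(B_{R_0})$. By \eqref{en},
$$\limsup_j\int G(y_j)\zeta^2\le\int G(u_0)\zeta^2,\qquad\zeta\in C_0^\infty(B_{R_0}).$$
Strict convexity gives $y_j\to u_0$ in $L^1(B_{R_0})$. Since $|y_j|_1\le|u_0|_1$, the claim follows. By contractivity, the orbits are equicontinuous in $L^1$.

Apply Lemma \ref{comp} and a diagonal argument to a countable dense set of smooth data. Along a subsequence, $S_{R,n}(t)u_0\to S_R(t)u_0$ in $L^1$ for all $R$, $t$ and $u_0$. The maps $S_R(t)$ inherit the semigroup law, \eqref{T}, \eqref{dom} and the preceding estimates. As $R\to\infty$, the functions $S_R(t)(\pm\varphi)$ converge monotonically in $L^1$. Thus, for $u_0\in C_0^\infty$ and each $t$, the family $\{S_R(t)u_0\}_R$ is dominated by an integrable function. A second use of Lemma \ref{comp} gives a subsequence along which $S_R(t)u_0$ converges in $L^1$ for all $t$ and $u_0$. The limit $S(t)$ is a flow.

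The semigroup of \cite{BR} is contractive, preserves the integral and fixes $0$. As $2y^+=|y|+y$, it satisfies \eqref{T}. For $u_0\in L^1\cap L^2$ and a small step $\lambda$, the iterates $u^i$ of the implicit scheme lie in $H^1$ by \cite[Section 3]{BR}. Testing with $u^i$ gives
$$|u^i|_2^2-|u^{i-1}|_2^2+\lambda\gamma|\nabla u^i|_2^2\le C\lambda|u^i|_2^2.$$
So the mild solution is a finite energy solution of $u_t=\dv(\beta'(u)\nabla u-Eb(u)u)$. Regarded as a linear equation, this is uniformly parabolic with bounded coefficients. Hence $u$ is locally bounded for $t>0$ by \cite[Chapter III, \S8]{LSU}. \qed

\section{The convergence theorem}\label{s4}

\begin{theorem}\label{main}
Assume {\rm(i)--(iii)} and let $S$ be a flow for \eqref{NFPE}. For every $u_0\in L^1$ there is $u_\infty\in L^1\cap C(\R^d)$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}S(t)u_0=u_\infty\quad\mbox{in }L^p_\loc,\qquad1\le p<\infty.
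\end{equation}
The limit is a stationary weak solution, $S(t)u_\infty=u_\infty$ for all $t\ge0$, and
\begin{equation}\label{defect}
\lim_{t\to\infty}|S(t)u_0-u_\infty|_1=\lim_{t\to\infty}|S(t)u_0|_1-|u_\infty|_1.
\end{equation}
The map $u_0\mapsto u_\infty$ is an order-preserving contraction of $L^1$.
\end{theorem}

In particular, every nonempty $\omega$-limit set in $L^1$ is a single equilibrium, even if there is a continuum of equilibria with the same mass. Here is a first application, to drifts that need not have a potential.

\begin{corollary}\label{lyap}
Assume in addition that $\beta(r)\le\gamma_2r$ and $b(r)\ge b_0>0$ for $r\ge0$, and that
\begin{equation}\label{drift}
\limsup_{|x|\to\infty}E(x)\cdot x<-d\gamma_2/b_0.
\end{equation}
Then, for $0\le u_0\in L^1$, we have $S(t)u_0\to u_\infty$ in $L^1$ and $|u_\infty|_1=|u_0|_1$. If $[0,\infty)\subset N$, then $u_\infty$ depends only on $|u_0|_1$.
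\end{corollary}

The strict inequality in \eqref{drift} cannot be relaxed. For $\beta(r)=r$, $b=1$ and $E=-\frac d2\nabla\log(1+|x|^2)$, all nonnegative orbits tend locally to zero by Theorem \ref{grad}(b).

\section{Proof of Theorem \ref{main}}\label{s5}

Let $u(t)=S(t)u_0$. Denote by $\Omega$ the set of limits in $C(\R;L^1_\loc)$ of sequences $u(t_n+\cdot)$ with $t_n\to\infty$. This set is closed and invariant under time translations. By Proposition \ref{bound} it is nonempty, and its elements are weak solutions which are bounded on each $\R\times B_R$. They satisfy $|v(t)|_1\le|u_0|_1$. We fix $v\in\Omega$ and write $v^\tau=v(\cdot+\tau)$.

\begin{lemma}\label{latt}
For every $\tau>0$, the function $v\vee v^\tau$ solves the equation in \eqref{NFPE} in the sense of distributions on $\R\times\R^d$.
\end{lemma}

\pf By \eqref{T}, $P(t)=|(u^\tau(t)-u(t))^+|_1$ decreases to a limit $P_\infty$. Let $u(t_n+\cdot)\to v$, put $s_n=t_n/2$, and define
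$$U_n(t)=S(t-s_n)\big(u(s_n)\vee u^\tau(s_n)\big),\qquad t\ge s_n.$$
Then $U_n\ge u\vee u^\tau$ and $|U_n(t)-u(t)|_1\le P(s_n)$. Therefore
$$|U_n(t)-u(t)\vee u^\tau(t)|_1=|U_n(t)-u(t)|_1-P(t)\le P(s_n)-P_\infty\to0.$$
So the solutions $U_n(t_n+\cdot)$ converge to $v\vee v^\tau$ in $C(\R;L^1_\loc)$. By \eqref{sup} they are locally uniformly bounded, and we can pass to the limit in the equation. \qed

Let $K\subset N$ be a compact interval. On an open set where $v$ takes values in $K$, it solves the uniformly parabolic equation $v_t=\dv(\beta'(v)\nabla v-Ef(v))$. It is continuous there by the De Giorgi--Nash theorem \cite[Chapter III, \S10]{LSU}.

\begin{lemma}\label{cross}
Suppose that $v$ and $v^\tau$ take values in $K$ in a neighbourhood of $I\times\{x_0\}$, where $I$ is a compact interval. Then $t\mapsto v^\tau(t,x_0)-v(t,x_0)$ does not take both a positive and a negative value on $I$.
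\end{lemma}

\pf Suppose that it is positive at $s_1$ and negative at $s_2>s_1$. For the opposite order, exchange $v$ and $v^\tau$. Let $p=v\vee v^\tau-v=(v^\tau-v)^+$. Choose $\rho$ so small that $[s_1,s_2]\times\overline{B_\rho(x_0)}$ lies in the given neighbourhood and $p(s_2)=0$ on $B_\rho(x_0)$. By Lemma \ref{latt}, near this cylinder
$$p_t=\Delta(ap)-\dv(cp),\qquad\Lambda^{-1}\le a\le\Lambda,\quad|c|\le\Lambda,$$
for some $\Lambda$, where $a$ and $c$ are given by difference quotients of $\beta$ and $f$. We use the Hopf type barrier $\psi^3$, where $\psi=(\rho^2-|x-x_0|^2)^+$. It satisfies
$$a\Delta\psi^3+c\cdot\nabla\psi^3\ge24\Lambda^{-1}|x-x_0|^2\psi-C\psi^2\ge-C'\psi^3.$$
Indeed, the first term dominates the second near $\partial B_\rho(x_0)$, and $\psi$ is bounded below on the rest of the ball. Thus $e^{C't}\int p(t)\psi^3dx$ is nondecreasing on $[s_1,s_2]$. It is positive at $s_1$ and zero at $s_2$, a contradiction. \qed

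We do not know that $v$ is continuous everywhere. The next lemma serves as a substitute. Fix $0\le\chi\in C_0^\infty(B_1)$ with $\int\chi=1$. Given $x_0$, consider the continuous functions
$$v_r(t)=r^{-d}\int v(t,x)\chi\Big(\frac{x-x_0}r\Big)dx.$$

\begin{lemma}\label{line}
For a.e.\ $x_0$ and every compact interval $I$,
$$\lim_{r\to0}\ \sup_{t\in I}\ r^{-d-2}\iint_{Q_r(t,x_0)}|v-v_r(t)|=0.$$
\end{lemma}

\pf Let $\Gamma=|\nabla\beta(v)|^2$. For a.e.\ $x_0$, we have $\Gamma(\cdot,x_0)\in L^1_\loc(\R)$, and $x_0$ is a Lebesgue point of $x\mapsto\int_{I'}\Gamma(t,x)dt$ for every bounded open interval $I'$ with rational endpoints. Given $\ve>0$, cover $I$ by finitely many such intervals with $\int_{I'}\Gamma(t,x_0)dt<\ve$. For small $r$, each interval $(t-r^2,t+r^2)$ with $t\in I$ lies in one of them. Hence
$$e(r):=\sup_{t\in I}\ r^{-d}\iint_{Q_r(t,x_0)}\Gamma\longrightarrow0\quad\mbox{as }r\to0.$$
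For $t\in I$ and $|s-t|<r^2$, the equation gives
$$|v_r(s)-v_r(t)|\le Cr^{-d-1}\iint_{Q_r(t,x_0)}\big(|\nabla\beta(v)|+1\big)\le C\big(e(r)^{1/2}+r\big).$$
Let $z(s)$ be the mean of $\beta(v(s))$ over $B_r(x_0)$. By Poincar\'e's inequality, the mean of $|\beta(v)-z|^2$ over $Q_r(t,x_0)$ is at most $Ce(r)$. Since $\beta^{-1}$ is uniformly continuous on bounded sets, the mean of $|v-\beta^{-1}(z)|$ tends to zero, uniformly in $t\in I$. Then so does the mean of $|v(s,x)-v_r(s)|$. Together with the estimate in time, this proves the lemma. \qed

\begin{lemma}\label{mono}
If $t_1<t_2<t_3$, then $v(t_2,x)$ lies between $v(t_1,x)$ and $v(t_3,x)$ for a.e.\ $x$.
\end{lemma}

\pf Let $x_0$ be as in Lemma \ref{line} and a Lebesgue point of each $v(t_i)$. Suppose that $v(t_2,x_0)>v(t_1,x_0)\vee v(t_3,x_0)$; the other case is symmetric. Since $N$ is open and dense, there is an interval $K=[\xi-3\delta,\xi+3\delta]\subset N$ lying strictly between these two numbers. For small $r$, the values $v_r(t_1)$ and $v_r(t_3)$ lie below $K$, and $v_r(t_2)$ lies above $K$.

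Let $t\in[t_1,t_3]$ be such that $|v_r(t)-\xi|\le2\delta$. Rescale $Q_r(t,x_0)$ parabolically to $Q_1$. Apply Lemma \ref{DG} to $v$, with the levels $v_r(t)+\delta/4$ and $v_r(t)+\delta/2$, and likewise to $-v$. The constant $\Lambda$ does not depend on $t$ or on $r\le1$. By Lemma \ref{line}, the smallness hypothesis holds for all such $t$ once $r$ is small. We fix such an $r$ and obtain
\begin{equation}\label{flat}
|v-v_r(t)|\le\delta/2\ \mbox{ on }Q_{r/2}(t,x_0)\quad\mbox{whenever }|v_r(t)-\xi|\le2\delta.
\end{equation}

By continuity of $v_r$, there is an interval $I_1\subset(t_1,t_2)$ on which $v_r$ passes from $\xi-2\delta$ to $\xi+2\delta$ while staying between these values. There is also an interval $I_2\subset(t_2,t_3)$ on which it passes back in the same way. By \eqref{flat}, $v$ takes values in $K$ near $(I_1\cup I_2)\times\{x_0\}$. So $\phi(t)=v(t,x_0)$ is continuous on $I_1\cup I_2$. On $I_1$ it goes from below $\xi-\delta$ to above $\xi+\delta$, and on $I_2$ it does the reverse.

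Write $I_1=[a,a']$. By Lemma \ref{cross}, for each small $\tau>0$ the function $\phi(\cdot+\tau)-\phi$ has one sign on $[a,a'-\tau]$. If it were nonpositive, then $\phi(a+j\tau)\le\phi(a)$ whenever $a+j\tau\in I_1$, $j\in\mathbb N$. This is impossible for small $\tau$, because $\phi(a')>\phi(a)$. Therefore $\phi$ is nondecreasing on $I_1$. In the same way it is nonincreasing on $I_2$.

All but countably many values in $(\xi-\delta,\xi+\delta)$ are thus taken by $\phi$ exactly once on $I_1$ and exactly once on $I_2$. Choose such a value, taken at the interior points $s_1\in I_1$ and $s_2\in I_2$, and let $\tau=s_2-s_1$. Then $\phi(t+\tau)-\phi(t)$ is positive for $t$ slightly less than $s_1$ and negative for $t$ slightly greater. This contradicts Lemma \ref{cross}. \qed

\noindent{\bf Proof of Theorem \ref{main} (continued).} By Lemma \ref{mono}, for a.e.\ $x$ the function $t\mapsto v(t,x)$ is monotone on $\mathbb Q$. Since $v$ is bounded on $\R\times B_R$ and continuous in $L^1_\loc$, the limits $v_\pm=\lim_{t\to\pm\infty}v(t)$ exist in $L^1_\loc$. Each $v(t)$ lies between $v_-$ and $v_+$. As $\Omega$ is closed and invariant, $v_\pm$ are time-independent elements of $\Omega$.

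We show that $\Omega$ has only one time-independent element. Let $w$ be one, with $u(t_n+\cdot)\to w$, and put $\ell=\lim_{t\to\infty}|u(t)|_1$. For $y\in L^1$ we have $\big||u-y|-|u|\big|\le|y|$. Dominated convergence therefore gives the Brezis--Lieb identity \cite{BL}
\begin{equation}\label{BLi}
\lim_n|u(t_n+s)-y|_1=|w-y|_1-|w|_1+\ell,\qquad s\in\R.
\end{equation}
Applying it to both sides of $|u(t_n+s)-S(s)w|_1\le|u(t_n)-w|_1$, we find $S(s)w=w$ for $s\ge0$. Consequently $|u(t)-w|_1$ is nonincreasing, and by \eqref{BLi}
\begin{equation}\label{dec}
\lim_{t\to\infty}|u(t)-w|_1=\ell-|w|_1.
\end{equation}
Let $w'$ be another time-independent element. Then \eqref{BLi} for $w'$, with $y=w$, and \eqref{dec} give $|w'-w|_1=|w'|_1-|w|_1$. Exchanging $w$ and $w'$, we conclude that $w=w'$.

Hence $v_-=v_+=w$, and so $v\equiv w$. Thus $\Omega=\{w\}$. By Proposition \ref{bound}, \eqref{conv} holds with $u_\infty=w$, and \eqref{defect} is \eqref{dec}. The function $\Delta\beta(w)$ is the divergence of a locally bounded field, so $\beta(w)$ is continuous \cite[Theorem 8.24]{GT}, and then so is $w$. The last assertion follows from \eqref{T} and Fatou's lemma. \qed

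\noindent{\bf Proof of Corollary \ref{lyap}.} By \eqref{defect}, convergence in $L^1$ follows from $|u_\infty|_1=|u_0|_1$. Since $u_0\mapsto u_\infty$ is a contraction, it suffices to prove this equality for compactly supported $u_0$. Let $L=a\Delta+b(u)E\cdot\nabla$, where $a=\beta(u)/u\in[0,\gamma_2]$ and $a=0$ if $u=0$. For $V=|x|^{2+\ve}$ with $\ve$ small, \eqref{drift} gives $LV\le C-c|x|^\ve$ with $c>0$. Let $\vartheta(s)=((1-s)^+)^3$ and $\zeta_n=\vartheta(V/n)$. As $\vartheta$ is convex and nonincreasing,
$$\Big[\int u\zeta_n\Big]_0^T=\int_0^T\!\!\int uL\zeta_n\ge\frac1n\int_0^T\!\!\int u\,|\vartheta'(V/n)|\,(c|x|^\ve-C).$$
Letting $n\to\infty$ shows that the mass is conserved. The left side is at most $\frac3n\int u_0V$. Multiplying by $n$ before passing to the limit, we get
$$c\int_0^T\!\!\int|x|^\ve u\le\int u_0V+CT|u_0|_1.$$
So the time averages of $u$ are tight for $T\ge1$. They converge locally to $u_\infty$, which therefore has mass $|u_0|_1$.

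Now let $[0,\infty)\subset N$, and let $w,w'\ge0$ be fixed points of $S$. Then $S(t)(w\vee w')\ge w\vee w'$, and equality holds because the norm cannot increase. Hence $q=\beta(w\vee w')-\beta(w')\ge0$ solves $\Delta q=\dv(cq)$ with a locally bounded field $c$. By Harnack's inequality \cite[Theorem 8.20]{GT}, either $q\equiv0$ or $q>0$ everywhere. Thus $w$ and $w'$ are ordered, and they coincide if their masses do. \qed

\section{The $H$-theorem and the asymptotic behaviour in $L^1$}\label{s6}

From now on we assume (i)--(v), $S$ is a flow, and $u_0\ge0$. Set
$$g(r)=\int_1^r\frac{\beta'(s)}{sb(s)}\,ds\quad(r>0),\qquad w_\mu=g^{-1}(\mu-\Phi)\quad(\mu\in\R),$$
with $g^{-1}=0$ on $(-\infty,g(0+)]$ if $g(0+)$ is finite. The function $g$ is strictly increasing, and $g(\infty)=\infty$ because $m\ge1$. Each $w_\mu$ is bounded and continuous, and $w_\mu\uparrow\infty$ as $\mu\to\infty$.

\begin{theorem}\label{grad}
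Assume {\rm(i)--(v)}. For every $0\le u_0\in L^1$, the mass of $S(t)u_0$ is constant, and the following hold.
\begin{itemize}
\item[\rm(a)] Suppose that $w_\mu\in L^1$ for all $\mu$. Then $S(t)u_0\to u_\infty$ in $L^1$. On each component of $\{u_\infty>0\}$, the limit equals some $w_\mu$. If all the sets $\{w_\mu>0\}$ are connected and $u_0\ne0$, then $u_\infty=w_\mu$ on $\R^d$, where $\mu$ is determined by $|w_\mu|_1=|u_0|_1$.
\item[\rm(b)] Suppose that $\beta'(0)>0$. If $g^{-1}(-\Phi)\in L^1$, then all hypotheses in {\rm(a)} hold. If $g^{-1}(-\Phi)\notin L^1$, then $S(t)u_0\to0$ in $L^1_\loc$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
For some $c>0$ we have $g^{-1}(s)\le e^{cs}$ for $s\le0$. So all $w_\mu$ are integrable if a negative power of $1+\Phi$ is. Theorem \ref{grad} therefore gives the convergence asserted in \cite[Theorem 6.1]{BR} without \eqref{bal}, and for all nonnegative integrable data. If $g(0+)$ is finite, as for the porous medium equation, it suffices that $\Phi\to\infty$. If $\beta'(r)/b(r)=\kappa+O(r^\ve)$ as $r\downarrow0$, with $\kappa,\ve>0$, the criterion in (b) reads $e^{-\Phi/\kappa}\in L^1$.
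\end{remark}

The proof uses a family of entropies adapted to the equilibria, in the spirit of \cite{AP}. They are finite for all integrable data. Let $\theta:\R\to\R$ be bounded, nondecreasing, Lipschitz, piecewise $C^1$, and constant near $+\infty$. Put
$$\Theta(x,r)=\int_0^r\theta(g(s)+\Phi(x))\,ds,\qquad H_\theta(u)=\int\Theta(x,u)\,dx,\qquad h=g(u)+\Phi.$$
Note that $J=0$ a.e.\ on $\{u=0\}$. Integrals containing $J$ or $f(u)$ are taken over $\{u>0\}$.

\begin{lemma}\label{Hthm}
For $u(t)=S(t)u_0$ and $0\le s\le t$,
\begin{equation}\label{H}
H_\theta(u(t))+\int_s^t\!\!\int\theta'(h)\frac{|J|^2}{f(u)}=H_\theta(u(s)).
\end{equation}
Moreover, $|u(t)|_1$ is constant, and $t\mapsto\int u(t)\wedge w_\mu$ is nondecreasing for every $\mu$.
\end{lemma}

\pf By continuity in $L^1$ we may assume $s>0$. For $\delta>0$, $g(u\vee\delta)$ is a Lipschitz function of $\beta(u)$. So we may take $\psi=\theta(g(r\vee\delta)+\Phi)$ in \eqref{chain}. The gradient of $\psi(x,u)$ is $\theta'(h)J/f(u)$ on $\{u>\delta\}$, and is bounded by $C|\nabla\Phi|$ on $\{u\le\delta\}$. Since $J$ is locally integrable, the contribution of $\{0<u\le\delta\}$ vanishes as $\delta\to0$. Thus, for $0\le\zeta\in C_0^\infty(\R^d)$,
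\begin{equation}\label{Hloc}
\Big[\int\Theta(x,u)\zeta\Big]_s^t+\int_s^t\!\!\int\theta'(h)\frac{|J|^2}{f(u)}\zeta=-\int_s^t\!\!\int\theta(h)J\cdot\nabla\zeta.
\end{equation}

Fix $\mu$. Where $u>0$ and $h<\mu$, we have $u\le g^{-1}(\mu)$ and $\mu-h\le\mu-g(u)\le C(1+|\log u|)$. Distinguishing $u\ge R^{-2d}$ from $u<R^{-2d}$, we find on this set, for $R\ge2$,
$$f(u)(1+\mu-h)^2\le C(u\log^2R+R^{-d}).$$
Hence
\begin{equation}\label{log}
\int_s^t\!\!\int_{B_{2R}\cap\{h<\mu\}}f(u)(1+\mu-h)^2\le C\log^2R.
\end{equation}
Let $\zeta_R$ be a cutoff supported in $B_{2R}$, equal to $1$ on $B_R$, with $|\nabla\zeta_R|\le C/R$. In \eqref{Hloc} take $\zeta=\zeta_R^2$ and
$$\theta(\sigma)=\theta_\mu(\sigma):=-\frac{(\mu-\sigma)^+}{1+(\mu-\sigma)^+}.$$
For $\sigma<\mu$ we have $\theta_\mu'(\sigma)=(1+\mu-\sigma)^{-2}$, and $|\Theta(x,u)|\le u$. Young's inequality and \eqref{log} give, as $R\to\infty$,
$$\int_s^t\!\!\int_{\{h<\mu\}}\frac{|J|^2}{f(u)(1+\mu-h)^2}<\infty.$$
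By the Cauchy--Schwarz inequality and \eqref{log} again,
$$\frac1R\int_s^t\!\!\int_{B_{2R}\cap\{h<\mu\}}|J|\le\frac{C\log R}R\to0.$$
Therefore \eqref{Hloc} with $\zeta=\zeta_R$ yields \eqref{H} for every admissible $\theta$ that vanishes on $[\mu,\infty)$.

Letting such functions $\theta$ tend boundedly to $-{\bf1}_{(-\infty,\mu)}$, we see that $\int u\wedge w_\mu$ is nondecreasing. As $\mu\to\infty$, this shows that $|u(t)|_1$ is nondecreasing. By \eqref{T} it is then constant. We may consequently add a constant to $\theta$, which gives \eqref{H} in general. \qed

\noindent{\bf Proof of Theorem \ref{grad}.} Apply \eqref{H} to the fixed point $u_\infty$, with $\theta=\theta_\mu$ and arbitrary $\mu$. It follows that the flux of $u_\infty$ vanishes. So $g(u_\infty)+\Phi$ is constant on each component $\mathcal O$ of the open set $\{u_\infty>0\}$. That is, $u_\infty=w_\mu$ on $\mathcal O$ for some $\mu$. By continuity $w_\mu=0$ on $\partial\mathcal O$, so $\mathcal O$ is a component of $\{w_\mu>0\}$. These sets increase with $\mu$. If they are all connected, there is at most one component $\mathcal O$, and either $u_\infty=0$ or $u_\infty=w_\mu$ on $\R^d$.

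(a) By dominated convergence and Lemma \ref{Hthm},
$$|u_\infty|_1\ge\int u_\infty\wedge w_\mu=\lim_{t\to\infty}\int u(t)\wedge w_\mu\ge\int u_0\wedge w_\mu.$$
Letting $\mu\to\infty$ gives $|u_\infty|_1\ge|u_0|_1$. By \eqref{defect}, the convergence holds in $L^1$. The mass determines $\mu$, because $|w_\mu|_1$ is strictly increasing where it is positive.

(b) Here $g'(r)\ge c/r$ near $0$. Hence $g(0+)=-\infty$, and $\log g^{-1}$ is Lipschitz near $-\infty$. It follows that $0<w_\mu\le w_{\mu+1}\le C_\mu w_\mu$ on $\R^d$. So either all the $w_\mu$ are integrable or none is. In the second case $u_\infty=0$, since $u_\infty\in L^1$. \qed

\section{Rates of convergence}\label{s7}

A probability measure $\pi$ satisfies the weak Poincar\'e inequality of R\"ockner and Wang \cite{RW}, with function $\alpha>0$, if
\begin{equation}\label{WP}
{\rm Var}_\pi(\varphi)\le\alpha(r)\int|\nabla\varphi|^2d\pi+r|\varphi|_\infty^2,\qquad r>0,\quad\varphi\in H^1_\loc\cap L^\infty.
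\end{equation}
If $\pi$ has a positive continuous density, this always holds with some finite $\alpha$, by Poincar\'e's inequality on large balls. A constant $\alpha$ corresponds to the ordinary Poincar\'e inequality.

\begin{theorem}\label{rate}
Assume {\rm(i)--(v)}, and that $w_\mu\in L^1$ for all $\mu$. Let $0\le u_0\le w_\nu$ for some $\nu$, with $u_0\ne0$.
\begin{itemize}
\item[\rm(a)] Suppose that $\beta'>0$ on $[0,\infty)$, and that $\pi=u_\infty dx/|u_\infty|_1$ satisfies \eqref{WP}. Then
$$|S(t)u_0-u_\infty|_1^2\le C\inf_{r>0}\big(e^{-t/(C\alpha(r))}+r\big).$$
In particular, the rate is exponential if $\pi$ satisfies a Poincar\'e inequality.
\item[\rm(b)] Suppose that $\beta'>0$ on $(0,\infty)$ and $\beta'(r)\asymp r^{q-1}$ on $(0,1]$ for some $q>1$. Suppose also that $\Phi=\frac12|T|^2$, where $T$ is a locally bi-Lipschitz homeomorphism of $\R^d$. Then $|S(t)u_0-u_\infty|_1\le Ce^{-ct}$ for some $c>0$.
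\end{itemize}
The constants depend on the coefficients, on $\nu$ and on $|u_0|_1$.
\end{theorem}

In (b) the admissible data are all bounded nonnegative functions with compact support. The condition on $\Phi$ does not require convexity. It holds if $\Phi\in C^2$, $\Phi(0)=0$ and $x\cdot\nabla\Phi\ge c|x|^2$, with $T(x)=\sqrt{2\Phi(x)}\,x/|x|$.

Part (a) follows the scheme of \cite{RW}; compare \cite{LW,HRW}. Truncating the entropy removes the lower bound on $u_0$ required in \cite{LW}. Part (b) uses a perturbation argument of Holley--Stroock type \cite{HS}, applied to the following inequality from \cite{CT,Otto} (for this generality see \cite[Sections 2.4 and 10.4]{AGS}). For $q>1$, let
$$F(\rho)=\int\Big(\frac{\rho^q}{q-1}+\frac{|y|^2}2\rho\Big)dy,\qquad\rho_\lambda(y)=\Big(\frac{q-1}q\Big(\lambda-\frac{|y|^2}2\Big)^+\Big)^{\frac1{q-1}}.$$
If $\rho\ge0$ is bounded and compactly supported, $\rho^q\in W^{1,1}$ and $|\rho|_1=|\rho_\lambda|_1$, then
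\begin{equation}\label{CTi}
F(\rho)-F(\rho_\lambda)\le\frac12\int_{\{\rho>0\}}\frac{|\nabla\rho^q+\rho y|^2}\rho\,dy.
\end{equation}

\noindent{\bf Proof of Theorem \ref{rate}.} In both cases the sets $\{w_\mu>0\}$ are connected. By Theorem \ref{grad}(a), $w_\nu$ is the limit of its own orbit, so it is a fixed point. Hence $0\le u(t)\le w_\nu$, and $u_\infty=w:=w_\mu$ with $\mu\le\nu$.

(a) The ratio $\beta'/b$ lies between positive constants on $[0,|w_\nu|_\infty]$. So
$$g(r)+\Phi-\mu=g(r)-g(w)\asymp\log(r/w),\qquad0<r\le w_\nu(x),$$
and in particular $w_\nu\le Cw$. Take $\theta(\sigma)=(-1)\vee\big((\sigma-\mu)\wedge(\nu-\mu+1)\big)$. Then $\theta(g(r)+\Phi)\asymp r/w-1$ in the same range of $r$.

Put $\varphi=\theta(h)$, with $\varphi=-1$ where $u=0$, and $H(t)=H_\theta(u(t))-H_\theta(w)$. We obtain
$$\varphi=k\Big(\frac uw-1\Big)\ \mbox{ with }k\asymp1,\qquad H\asymp\int\varphi^2d\pi\ge c|u-w|_1^2.$$
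Locally, $\varphi=\theta(g(u\vee\delta)+\Phi)$ for small $\delta$, so $\varphi(t)\in H^1_\loc$ for a.e.\ $t$. Since $u\ge cw$ on $\{h>\mu-1\}$, \eqref{H} gives
$$-H'=\int f(u)|\nabla\varphi|^2\ge c\int|\nabla\varphi|^2d\pi.$$
Conservation of mass means that $\int k^{-1}\varphi\,d\pi=0$. Thus $\int k^{-1}\varphi^2d\pi\le\int k^{-1}(\varphi-\lambda)^2d\pi$ for every constant $\lambda$, and so $H\le C\,{\rm Var}_\pi(\varphi)$. As $\varphi$ is uniformly bounded, \eqref{WP} yields $H\le C(-\alpha(r)H'+r)$. Integrating this inequality proves (a).

(b) Here $g(0+)$ is finite. Adding a constant to $g$, and relabelling $\mu$ and $\nu$, we assume $g(0+)=0$. All functions below are supported in the compact set $\{\Phi\le\nu\}$ or in its image under $T$. For $\lambda\le\nu$, define
$$K_\lambda(u)=\int\!\!\int_{w_\lambda(x)}^{u(x)}(g(r)+\Phi(x)-\lambda)\,dr\,dx.$$
The integrand has the sign of $r-w_\lambda(x)$, so $K_\lambda\ge0$. Since $|u|_1=|w|_1$,
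\begin{equation}\label{minK}
K_\lambda(u)-K_\mu(u)=K_\lambda(w)\ge0.
\end{equation}

Define $j$ by $\frac q{q-1}j(r)^{q-1}=g(r)$. On $(0,|w_\nu|_\infty]$ we have $g'(r)\asymp r^{q-2}$, hence $j(r)\asymp r$ and $j'\asymp1$. Put $\rho=j(u)\circ T^{-1}$, and note that $j(w_\lambda)\circ T^{-1}=\rho_\lambda$. As $\rho\le\rho_\nu$, we can choose $\lambda\le\nu$ with $|\rho_\lambda|_1=|\rho|_1$. The substitutions $s=j(r)$ and $y=T(x)$ give
$$K_\lambda(u)\asymp F(\rho)-F(\rho_\lambda).$$
Moreover, $(j^q)'=j\beta'/f$. So $j(u)^q$ is a Lipschitz function of $\beta(u)$, and for a.e.\ $t$
$$(DT)^{\top}\big((\nabla\rho^q+\rho y)\circ T\big)=\nabla j(u)^q+j(u)\nabla\Phi=\frac{j(u)}{f(u)}\,J.$$
The right side of \eqref{CTi} is therefore at most $C\int|J|^2/f(u)$.

Now use \eqref{H} with a function $\theta$ equal to $\sigma-\mu$ for $\sigma\in[-1,\nu+1]$. Together with \eqref{CTi} and \eqref{minK}, it gives
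$$\frac d{dt}K_\mu(u)=-\int\frac{|J|^2}{f(u)}\le-cK_\lambda(u)\le-cK_\mu(u).$$
Finally,
$$K_\mu(u)\ge\int\!\!\int_w^u(g(r)-g(w))\,dr\,dx\ge c\int|u-w|^{q\vee2}.$$
As the supports lie in a fixed compact set, (b) follows. \qed

\section*{Appendix}

\noindent{\bf The balance condition.} Let $\Phi\in C(\R^d)\cap W^{2,1}_\loc$ have a bounded gradient and satisfy \eqref{bal}. Put $a=b_0/\gamma_1$. Then, in the sense of distributions,
$$\Delta e^{-a\Phi}=a\,e^{-a\Phi}\big(a|\nabla\Phi|^2-\Delta\Phi\big)\ge0.$$
By the maximum principle, a positive continuous subharmonic function cannot tend to zero at infinity. So \eqref{bal} excludes $\Phi\to\infty$. Hypotheses (iv) and (vi) of \cite{BR}, as stated in the arXiv version, thus cannot hold together. The present paper uses only the existence theory of \cite{BR}, which does not involve \eqref{bal}.

\medskip\noindent{\bf Periodic solutions when $\beta$ has a flat piece.} Let $d\ge2$ and $b\equiv1$, and let $\beta\in C^1(\R)$ be constant on $[r_1,r_2]$, where $0<r_1<r_2$. Choose a smooth, positive, radial function $w\in L^1$ with $w=r_1$ on $B_1$. Let the matrix $A$ generate the rotations of a coordinate plane, and set
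$$E=\frac{\nabla\beta(w)}w+Ax.$$
Take $\varphi\in C_0^\infty(B_1)$ with $0\le\varphi\le r_2-r_1$, not invariant under these rotations, and put
$$u(t,x)=w(x)+\varphi(e^{-tA}x).$$
Then $\beta(u)=\beta(w)$ and $Eu=\nabla\beta(w)+u\,Ax$. Also $u_t+\dv(u\,Ax)=0$. Hence $u$ is a smooth, integrable, time-periodic solution of \eqref{NFPE} which is not stationary.

\end{document}
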